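# Instability of Laguerre-Gauss solitons in multimode nonlinear optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of spatiotemporal Laguerre-Gauss solitons in a parabolic graded-index fiber, allowing perturbations of any transverse shape. Variational theory assigns to each mode $(p,m)$ a critical energy, below which a soliton satisfies the Vakhitov-Kolokolov criterion. We prove that every vortex soliton with $p=0$, including the one of unit charge, is nevertheless unstable at all sufficiently small energies. The growth rate is proportional to the square of the energy. For pulses with radial nodes we prove low-energy instability when $p=1$, when $m=0$, throughout the ten lowest mode groups, and for all but finitely many other modes.

## 1 Introduction

Optical pulses in Kerr media and attractive Bose-Einstein condensates obey the same nonlinear Schrödinger equation (NLSE). Its three-dimensional solitons are unstable in free space, but a waveguide can stabilize them. Solitons have been observed in graded-index (GRIN) fibers [1], and for a parabolic profile the fundamental soliton is known to be stable at small energy [2,3].

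Much less is known about higher transverse modes. Lorenzi and Salasnich [4] extended the nonpolynomial Schrödinger equation (NPSE) [5,6] to every Laguerre-Gauss mode, with radial index $p$ and azimuthal index $m$. The Vakhitov-Kolokolov (VK) criterion then gives a collapse energy that increases with the indices. Paul et al. [7] recently reported stable vortex bullets in the modes $(p,m)=(0,1),(0,2),(1,1)$, using the same criterion and simulations. However, the VK criterion does not test the transfer of energy to other modes.

In this work we treat that transfer without a variational ansatz. We prove low-energy instability for every $(p,m)\neq(0,0)$ satisfying at least one of

$$p\le1,\qquad m=0,\qquad 2p+|m|\le9,\qquad p+|m|\ge N_*,\tag{1}$$

where $N_*$ is an absolute constant. For $p=0$ the result concerns exact solitons of the 3+1 NLSE, and the classification is complete: only the fundamental soliton is stable at low energy. For all the modes (1) we show that a slightly perturbed pulse loses a fixed fraction of its energy to other modes.

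The most delicate case is the unit vortex, usually regarded as stable in a tight waveguide. Its instability arises from the coupling of a negative-energy oscillation to dispersive waves.

## 2 Derivation of the averaged NLSE for optical fibers

For anomalous dispersion and focusing nonlinearity, the adimensional 3+1 NLSE of Ref. [4] is

$$i\partial_z\Phi=\left(h-\tfrac12\partial_t^2-|\Phi|^2\right)\Phi,\qquad h=-\tfrac12\nabla_\perp^2+\tfrac12r^2,\tag{2}$$

with pulse energy $E=\int|\Phi|^2dx\,dy\,dt$. Setting $\Phi=\epsilon\Psi$, $\tau=\epsilon t$ and $\zeta=\epsilon^2z/2$ gives

$$i\partial_\zeta\Psi=\left(2\epsilon^{-2}h-\partial_\tau^2-2|\Psi|^2\right)\Psi .\tag{3}$$

We label the normalized Laguerre-Gauss modes $\varphi_{\mathbf n}$ by their circular quanta $\mathbf n=(n_+,n_-)$. Then $p=\min(n_+,n_-)$, $m=n_+-n_-$ and $h\varphi_{\mathbf n}=(n_++n_-+1)\varphi_{\mathbf n}$. By reflection symmetry, it suffices to consider solitons with $m\ge0$.

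Write $e^{2i\zeta h/\epsilon^2}\Psi=\sum A_{\mathbf n}(\zeta,\tau)\varphi_{\mathbf n}$. Averaging over the fast phase $2\zeta/\epsilon^2$ leaves the phase-matched terms [8,9]:

$$i\partial_\zeta A_{\mathbf n}=-\partial_\tau^2A_{\mathbf n}-2\sum_{\mathbf n_1+\mathbf n_2=\mathbf n_3+\mathbf n}C(\mathbf n_1,\mathbf n_2;\mathbf n_3,\mathbf n)\,A_{\mathbf n_1}A_{\mathbf n_2}A^*_{\mathbf n_3}.\tag{4}$$

The overlaps $C(\mathbf n_1,\mathbf n_2;\mathbf n_3,\mathbf n_4)=\int\varphi_{\mathbf n_1}\varphi_{\mathbf n_2}\varphi^*_{\mathbf n_3}\varphi^*_{\mathbf n_4}dx\,dy$ are computed in Appendix A.

Each mode $\mathbf n_0$ carries an exact soliton of Eq. (4),

$$e^{i\zeta}\Psi_0,\qquad\Psi_0=I^{-1/2}s(\tau)\varphi_{\mathbf n_0},\qquad s=\operatorname{sech}\tau,\qquad I=\int|\varphi_{\mathbf n_0}|^4dx\,dy,\tag{5}$$

with energy $E=2\epsilon/I$. It is the low-energy limit of the VK-stable NPSE soliton. We first study its stability within Eq. (4), and return to Eq. (2) in Section 4.

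## 3 Linear stability

### 3.1 Pairs of Laguerre-Gauss modes

After linearization, the mode $\mathbf n_0+\mathbf j$ couples only to $\mathbf n_0-\mathbf j$. When both exist and $\mathbf j\ne0$, we set $A_{\mathbf n_0+\mathbf j}=ue^{i(1-\lambda)\zeta}$ and $A^*_{\mathbf n_0-\mathbf j}=ve^{-i(1+\lambda)\zeta}$. Then $\psi=(u,v)$ solves

$$H\psi=\lambda\sigma\psi,\qquad H=K-VM,\qquad M=\begin{pmatrix}a&c\\c&b\end{pmatrix},\tag{6}$$

where $K=1-\partial_\tau^2$, $V=2s^2$, $\sigma=\operatorname{diag}(1,-1)$, and

$$a=\frac2I\int|\varphi_{\mathbf n_0}\varphi_{\mathbf n_0+\mathbf j}|^2,\qquad b=\frac2I\int|\varphi_{\mathbf n_0}\varphi_{\mathbf n_0-\mathbf j}|^2,\qquad c=\frac{C(\mathbf n_0,\mathbf n_0;\mathbf n_0+\mathbf j,\mathbf n_0-\mathbf j)}I .$$

Nonreal eigenvalues come in conjugate pairs, so any one of them implies instability. In this section all functions are even in $\tau$. We put $W=M-1$ and consider only pairs with $M\le3$.

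The even Pöschl-Teller problem $Kf=\vartheta Vf$ has eigenvalues $\vartheta=1,6,15,\dots$, with ground state $s$. Hence $K\ge6V$ on functions with $\int Vsf=0$. This subspace contains $f_*=\frac38s-\frac12(s+\tau s')$, which obeys

$$(K-3V)f_*=s-\tfrac34Vs,\qquad\int sf_*=\tfrac14 .$$

The Cauchy-Schwarz inequality therefore gives $\langle f,(K-3V)f\rangle\ge4|\int sf|^2$ on the subspace.

Decompose $\psi=sw+\chi$, with $w$ a constant vector and $\int Vs\chi=0$. Since $Ks=Vs$ and $\int Vs^2=8/3$,

$$\langle\psi,H\psi\rangle=-\tfrac83w^\dagger Ww+\langle\chi,H\chi\rangle\ge-\tfrac83w^\dagger Ww+4\Big|\int s\chi\Big|^2.\tag{7}$$

Moreover $\langle\chi,H\chi\rangle\ge\frac12\langle\chi,K\chi\rangle$.

We use Pontryagin's theorem [10], as is customary in soliton eigenvalue counts [11]. It states that a bounded self-adjoint operator on a Pontryagin space with $n$ negative squares has an $n$-dimensional nonpositive invariant subspace.

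Suppose $W$ has a positive eigenvalue. If $\det W\ne0$, we apply the theorem to the injective operator $H^{-1}\sigma$, with inner product $\langle\cdot,H\cdot\rangle$. If $Ww_0=0$ and $w_0^T\sigma w_0\ne0$, we do the same on the subspace $\langle\sigma sw_0,\psi\rangle=0$. This subspace is a complement of $\ker H$, and $H^{-1}\sigma$ is well defined on it.

In both cases Eq. (6) has an eigenvector with $\lambda\ne0$ and $\langle\psi,H\psi\rangle\le0$. **To prove instability, it suffices to show that this eigenvalue cannot be real.**

If it is real, we can take $\psi$ real, and Eq. (7) forces $w\ne0$. Testing Eq. (6) with $s$ gives $-\frac83Ww=\lambda\sigma(2w+\int s\chi)$. Inserting this in Eq. (7), we obtain the necessary condition

$$|(\kappa+\sigma W)w|^2\le\frac{\kappa^2}6\,w^TWw,\qquad\kappa=\frac{3\lambda}4 .\tag{8}$$

### 3.2 An algebraic instability criterion

Let $\eta=(a+b)/2-1$ and $d=(a-b)/2$. Assume $|\eta|<|c|$, so that $\det W<0$, and define

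$$\Gamma=1+\frac{d^2}{c^2-\eta^2}.$$

Changing the sign of $v$ if necessary, we take $c>0$.

For $w=(\cos\frac\phi2,\sin\frac\phi2)$, the vector $\sigma Ww$ has component $D=d+\eta\cos\phi$ along $w$. Its orthogonal component has modulus $\rho=c+\eta\sin\phi>0$. Dividing Eq. (8) by $\kappa^2$ and minimizing over $1/\kappa$ gives

$$6\rho^2\le(D^2+\rho^2)\,w^TWw .$$

Since $\rho^2=(\eta+c\sin\phi)^2+(c^2-\eta^2)\cos^2\phi$, two uses of Cauchy-Schwarz yield

$$w^TWw=\eta+c\sin\phi+d\cos\phi\le\sqrt\Gamma\rho,$$

$$D^2\le\Gamma(c^2-\eta^2\sin^2\phi)=\Gamma\rho(2c-\rho).$$

Thus $D^2+\rho^2\le2c\Gamma\rho$, and Eq. (8) requires $c\Gamma^{3/2}\ge3$. **The soliton is therefore unstable if some pair satisfies**

$$M\le3,\qquad|\eta|<|c|,\qquad|c|\,\Gamma^{3/2}<3 .\tag{9}$$

A simpler sufficient condition is

$$(a-1)^2+(b-1)^2<2c^2.\tag{10}$$

Indeed, Eq. (10) means $\eta^2+d^2<c^2$, so $\Gamma<2$. Cauchy-Schwarz for the overlaps gives $2|c|\le\sqrt{ab}\le1+\eta$, so $|c|<1$. Finally, the largest eigenvalue of $W$ is at most $\eta+\sqrt{2c^2-\eta^2}\le2|c|<2$.

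### 3.3 Absence of real eigenvalues

For two modes, $(0,1)$ and $(1,2)$, we need two further facts.

**(i)** *If $0<\lambda<1$ and $H-\lambda\sigma$ is negative on a two-dimensional subspace, then $\lambda$ is not an eigenvalue.*

With $Y=\tanh\tau$ and $\psi\neq0$,

$$\langle\psi,(H-\lambda\sigma)\psi\rangle>\int_{-1}^1\left[(1-Y^2)|\partial_Y\psi|^2-6|\psi|^2\right]dY .$$

Expansion in even Legendre polynomials shows that the right side is nonnegative when $\int\psi\,dY=0$. The form is thus positive on a subspace of codimension two. An eigenvector would extend the negative subspace to a three-dimensional nonpositive one, which is impossible.

In particular, the trial functions $sw$ exclude every $\lambda\in(0,1)$ for which $W+\kappa\sigma>0$.

**(ii)** *If $c\ne0$, there is no eigenvalue $\lambda\ge1$.*

For such $\lambda$, the solutions that are square integrable at $\tau=+\infty$ form a one-dimensional space, because $V$ decays exponentially. This space is spanned by the Frobenius series $\sum_{n\ge0}\psi_ns^{\nu_n}$, where $\nu_n=\sqrt{1+\lambda}+2n$, $\psi_0=(0,1)$, and

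$$(\nu_{n+1}^2-1+\lambda\sigma)\psi_{n+1}=[\nu_n(\nu_n+1)-2M]\psi_n .$$

We have $\psi_1\ne0$ because $c\ne0$. For $n\ge1$ both matrices are invertible, since $M\le3$. Hence the series does not terminate, and $|\psi_{n+1}|/|\psi_n|\to1$.

As a power series in $s^2$, it therefore has radius of convergence one. The only finite singular points of the differential equation are $s^2=0$ and $s^2=1$, so the sum must be singular at $s^2=1$. An even solution, however, is analytic in $\tau^2$ near $\tau=0$, and hence in $s^2$ near $1$. This proves (ii).

### 3.4 The unit vortex

For $(p,m)=(0,1)$ we choose $\mathbf j=(1,0)$, which couples the nodeless modes of charges $2$ and $0$. The overlaps are

$$a=\tfrac32,\qquad b=2,\qquad c=1/\sqrt2 .$$

Thus $W=\mathbf e\mathbf e^T$ with $\mathbf e=(1/\sqrt2,1)$, and $M\le5/2$. The kernel vector $w_0=(\sqrt2,-1)$ describes a transverse displacement of the pulse. It has $w_0^T\sigma w_0=1$, so Section 3.1 applies.

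Equation (8) is impossible if $\mathbf e\cdot w=0$. Otherwise, projecting $(\kappa+\sigma W)w$ on $\mathbf e$ gives $(\kappa-\frac12)^2\le\kappa^2/4$. A real $\lambda$ must then lie in $[4/9,4/3]$.

Fact (ii) excludes $\lambda\ge1$. Fact (i) excludes $\lambda<2/3$, because $W+\kappa\sigma>0$ for $0<\kappa<1/2$.

It remains to treat $k=1-\lambda\in(0,1/3]$. Define $J_\gamma=\int s^\gamma d\tau$. These integrals satisfy $J_4=4/3$ and

$$J_{\gamma+2}=\frac{\gamma J_\gamma}{\gamma+1},\qquad J_\gamma J_{\gamma+1}=\frac{2\pi}\gamma,\qquad\int(s^\beta)'(s^\gamma)'d\tau=\frac{\beta\gamma J_{\beta+\gamma}}{\beta+\gamma+1}.$$

We take the three trial vectors

$$\frac{(s^{1/4},\,0)}{\sqrt{J_{1/2}}},\qquad\frac{(s^{1/4}(3s^2-1),\,0)}{\sqrt{J_{1/2}}},\qquad\frac{(0,\,s^{7/4}(1-s^2/8))}{\sqrt{J_{7/2}}}.$$

With $g=\sqrt{40/(27\pi)}$, the matrix of the form $H-\lambda\sigma$ on them is exactly

$$\begin{pmatrix}k-\frac{23}{24}&-\frac{43}{42}&-\frac9{10}g\\[3pt]-\frac{43}{42}&\frac87k-\frac{65}{231}&-\frac{87}{70}g\\[3pt]-\frac9{10}g&-\frac{87}{70}g&-\frac{6109}{7488}k-\frac{21347}{59904}\end{pmatrix}.\tag{11}$$

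Its determinant, with each coefficient accurate to $10^{-5}$, is

$$0.00290-0.03926k+0.71584k^2-0.93239k^3 .$$

On $[0,1/3]$ the determinant therefore exceeds $0.0028-0.04k+0.4k^2\ge0.0018$. The first diagonal entry is negative and the determinant is positive, so the matrix has two negative eigenvalues. Fact (i) now excludes the remaining interval.

**The eigenvalue of Section 3.1 is therefore nonreal, and the unit vortex is unstable.**

### 3.5 Higher-order modes

For $(p,m)=(1,2)$ we choose $\mathbf j=(3,1)$, which gives $a=33/32$, $b=2$ and $c^2=5/32$. The matrix $(\kappa+\sigma W)^T(\kappa+\sigma W)-\kappa^2W/6$ is positive at $\kappa=0$, and its determinant is

$$\left(\kappa^2-\tfrac{31}{32}\kappa+\tfrac18\right)^2+\tfrac{11}{512}\kappa^2-\tfrac{101}{576}\kappa^4 .$$

For $0<|\kappa|\le1/3$ the second term exceeds the third in modulus, and for $\kappa\le-1/3$ the first does. The matrix thus remains positive for $\kappa\le1/3$, and Eq. (8) requires $\kappa>1/3$.

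On $[1/3,3/4]$ we have $(\frac1{32}+\kappa)(1-\kappa)>\frac5{32}$, so $W+\kappa\sigma>0$. Facts (i) and (ii) exclude every remaining real value, and this mode is unstable.

Appendix B proves Eq. (10) for four infinite families:

- $m=0$ and $p\ge1$;
- $p=0$ and $m\ge4$;
- $p=1$ and $m\ge7$;
- $p+m$ sufficiently large.

The other cases in (1) appear in Table 1. Every row satisfies Eq. (9).

| $(p,m)$ | $\mathbf j$ | $a$ | $b$ | $\lvert c\rvert$ | $\Gamma$ |
|---|---|---|---|---|---|
| (0,2) | (2,0) | 1.2500 | 1.3333 | 0.4082 | 1.02 |
| (0,3) | (3,0) | 1.0500 | 0.8000 | 0.2236 | 1.35 |
| (1,1) | (2,−1) | 1.2500 | 1.2000 | 0.5196 | 1.00 |
| (1,3) | (2,0) | 1.1455 | 1.1636 | 0.1725 | 1.01 |
| (1,4) | (2,0) | 1.2551 | 1.3061 | 0.2957 | 1.07 |
| (1,5) | (2,0) | 1.3403 | 1.4118 | 0.3875 | 1.15 |
| (1,6) | (2,0) | 1.4083 | 1.4909 | 0.4583 | 1.22 |
| (2,1) | (2,−1) | 1.3000 | 1.2000 | 0.4472 | 1.02 |
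| (2,2) | (2,0) | 0.9121 | 1.0050 | 0.0795 | 1.47 |
| (2,3) | (3,0) | 0.7393 | 1.2607 | 0.1441 | 4.27 |
| (2,4) | (3,0) | 0.7923 | 1.0286 | 0.1464 | 2.04 |
| (2,5) | (3,0) | 0.8490 | 0.9585 | 0.1147 | 1.77 |
| (3,1) | (2,−1) | 1.3149 | 1.1979 | 0.4013 | 1.04 |
| (3,2) | (2,−1) | 1.3955 | 1.5545 | 0.4944 | 1.34 |
| (3,3) | (2,0) | 0.9766 | 1.0290 | 0.0087 | 11.0 |
| (4,1) | (2,−1) | 1.3169 | 1.1954 | 0.3689 | 1.05 |

*Table 1: Unstable pairs. The entries are rounded from the finite sums (14), which give $a$, $b$ and $c^2$ as rational numbers.*

We have proved the following result.

**Theorem 1.** *For every $(p,m)\ne(0,0)$ satisfying one of the conditions (1), the soliton (5) of the averaged NLSE is linearly unstable.*

## 4 Instability in the 3+1 NLSE

Let $\mathcal B$ be the domain of $h+K$ in $L^2(\mathbb R^3)$, with its graph norm. It consists of the $H^2$ functions with $r^2\Psi\in L^2$, so it is an algebra embedded in $L^\infty$.

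### 4.1 Exact vortex solitons

Take $p=0$. Let $h_m$ be the restriction of $h$ to angular momentum $m$, and let $\Pi_m$ project on its nodeless mode. Define

$$K_{\epsilon,m}=2\epsilon^{-2}(h_m-m-1)+K .$$

Stationary solutions $e^{i\zeta-2i(m+1)\zeta/\epsilon^2}F(r,\tau)e^{im\theta}$ of Eq. (3), with $F$ real and even in $\tau$, obey $F=2K_{\epsilon,m}^{-1}F^3$. The level spacing of $h_m$ is $2$, so

$$\|K_{\epsilon,m}^{-1}-K^{-1}\Pi_m\|\le\epsilon^2/4\tag{12}$$

on both $L^2$ and $\mathcal B$.

At $\epsilon=0$ the equation is solved by $F_0=|\Psi_0|$. Its linearization is triangular, with diagonal blocks $1$ and $K^{-1}(K-3V)$, and both are invertible on even functions. The implicit function theorem gives locally unique solitons $F_\epsilon=F_0+O(\epsilon^2)$, with $E=2\epsilon/I+O(\epsilon^3)$.

Consider perturbations of angular momenta $m\pm j$, where $1\le j\le m$, with frequency $\lambda+2j/\epsilon^2$. For $\operatorname{Im}\lambda>0$, the exact linearized equation is

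$$\psi=\begin{pmatrix}(K_{\epsilon,m+j}-\lambda)^{-1}&0\\0&(K_{\epsilon,m-j}+\lambda)^{-1}\end{pmatrix}2F_\epsilon^2\begin{pmatrix}2&1\\1&2\end{pmatrix}\psi .\tag{13}$$

The operator on the right is compact and analytic in $\lambda$, and it is small for large $\operatorname{Im}\lambda$. By Eq. (12) it converges in norm as $\epsilon\to0$, locally uniformly in $\lambda$. The limiting equation is Eq. (6) with $\mathbf j=(j,0)$.

Isolated characteristic values of an analytic Fredholm family persist under such convergence, by the operator Rouché theorem [12]. All the pairs that we used for $p=0$ have the form $(j,0)$, which proves the next result.

**Theorem 2.** *For every $m\ne0$ there is $E_m>0$ such that the nodeless vortex soliton of Eq. (2) on the branch $F_\epsilon$ is linearly unstable for $0<E<E_m$. It has a perturbation that grows in $z$ at the rate*

$$\left(\tfrac18I^2\operatorname{Im}\lambda+o(1)\right)E^2,$$

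*where $\lambda$ is the unstable eigenvalue of Eq. (6).*

### 4.2 Energy transfer

For $p\ge1$ the propagation constant lies in the continuum of lower radial modes, and exact localized solitons need not exist. We therefore state the instability directly for the launched pulse.

Write a solution of Eq. (4) as $e^{i\zeta}(\Psi_0+\chi)$. Then $\partial_\zeta\chi=\mathcal L\chi+\mathcal Q(\chi)$, where $\mathcal Q$ contains bounded quadratic and cubic terms on $\mathcal B$, and $\|e^{\zeta\mathcal L}\|\le e^{\beta|\zeta|}$ for some $\beta$.

Unpaired modes evolve under self-adjoint operators. The block $\mathbf j=0$ is that of the stable one-dimensional soliton. Hence the growing spectrum consists of eigenvalues of the finitely many pairs (6). Choose one whose growth rate $\gamma$ exceeds half the supremum of these rates, and call the corresponding linear solution $\chi_1$.

Following Grenier's construction [13], we solve the nonlinear equation order by order in $\chi_1$. A term of order $n\ge2$ contains finitely many modes and grows at the rate $n\gamma$, so the required resolvent exists. We stop at an order with $n\gamma>\beta$. Duhamel's formula for the remainder, integrated from $-\infty$, is then a contraction in the norm $\sup_{\zeta\le\zeta_0}e^{-n\gamma\zeta}\|\cdot\|_{\mathcal B}$, if $\zeta_0$ is sufficiently negative.

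This gives an exact solution $\chi=\chi_1+O(e^{2\gamma\zeta})$. Since $\chi_1$ lies outside the mode $\mathbf n_0$, we can fix $\zeta_0$ so that other modes carry a fraction $2\varrho>0$ of the energy at $\zeta_0$. At a distance $O(\ln(1/\delta))$ before $\zeta_0$, we have $\|\chi\|_{\mathcal B}<\delta$.

We use that earlier state as the input of Eq. (3). In the interaction picture, the nonlinearity is continuous and periodic in the fast phase, and locally Lipschitz on $\mathcal B$. Along the averaged solution, its oscillating part contributes $o(1)$ to Duhamel's formula as $\epsilon\to0$. Gronwall's inequality then gives convergence to the averaged solution on the fixed interval, as in Ref. [8]. The change of picture preserves all modal energies.

**Theorem 3.** *For each mode of Theorem 1 there are $\varrho,C_0>0$ with the following property. For every small $\delta>0$ and all $\epsilon<\epsilon(\delta)$, there is an input $\epsilon\Psi$ with $\|\Psi-\Psi_0\|_{\mathcal B}<\delta$ whose evolution under Eq. (2) has at least a fraction $\varrho$ of its energy in other transverse modes at some $z\le C_0\epsilon^{-2}\ln(1/\delta)$.*

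## 5 Comparison with related works

The critical energies of Ref. [4] describe collapse within a fixed transverse family. Our results show that, for the modes (1), lying below them does not ensure stability. Lowering the energy does not reduce the growth per soliton period, since the period and the instability length both scale as $E^{-2}$.

All three modes examined in Ref. [7] belong to (1). The simulations reported there concern finite energies and distances, which our theorems do not address. However, the conclusion that the VK branches are stable fails at their low-energy ends. Similarly, tight confinement does not remove the azimuthal instability, contrary to the expectation of Ref. [6].

In condensates with an axial trap, numerical spectra show a stability window for charge one and instability for higher charges [14,15]. Saito and Ueda [14] also found that a dipole instability dominates in elongated traps. Section 3.4 shows that, without axial confinement, the dipole instability has no energy threshold.

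For beams without temporal structure, the lowest-Landau-level version of Eq. (4) has a stable unit vortex and unstable higher vortices [16]. Dispersion thus reverses the answer at charge one. The general mechanism of negative-energy modes interacting with a continuum is known [17,18]. Here its occurrence is proved without a spectral assumption.

## 6 Conclusions

We have reduced the low-energy stability of Laguerre-Gauss solitons to two-component Pöschl-Teller problems, and obtained an algebraic instability criterion. Among the nodeless solitons, and among the 55 modes of the ten lowest groups, only the fundamental one is stable at low energy. At most finitely many modes can be stable altogether. The same conclusions apply to attractive condensates in a harmonic waveguide.

We have not made $N_*$ or $E_m$ explicit, and we have not computed the constants $\operatorname{Im}\lambda$. Finitely many modes with $p\ge2$, $m\ne0$ and $2p+|m|\ge10$ remain undecided, although Eq. (9) can be tested on each by rational arithmetic. It also remains open whether the unit vortex becomes stable at intermediate energies.

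## Appendix A

We evaluate the overlaps by the standard passage to center-of-mass and relative oscillator coordinates. For each circular component, a product state with $n$ and $n'$ quanta has amplitude

$$T_l(n,n')=\sqrt{\frac{l!\,(n+n'-l)!}{2^{n+n'}n!\,n'!}}\;[x^l]\,(1+x)^n(1-x)^{n'}$$

on the state with $l$ relative quanta. Here $[x^l]$ extracts a coefficient.

At coincident points only the relative modes $(l,l)$ survive, each with squared modulus $1/\pi$. For $\mathbf n_1+\mathbf n_2=\mathbf n_3+\mathbf n_4$, orthogonality of the center-of-mass modes gives

$$C(\mathbf n_1,\mathbf n_2;\mathbf n_3,\mathbf n_4)=\frac1{2\pi}\sum_l\prod_\pm T_l(n_{1\pm},n_{2\pm})\,T_l(n_{3\pm},n_{4\pm}).\tag{14}$$

Put $\alpha_q=4^{-q}\binom{2q}q$. Then $T_{2q}(n,n)^2=\alpha_q\alpha_{n-q}$, while $T_l(n,n)=0$ for odd $l$. For $\mathbf n_0=(N,p)$, with $N=p+m$, we obtain

$$2\pi I=\sum_{q=0}^p\mu_q,\qquad\mu_q=\alpha_q^2\alpha_{N-q}\alpha_{p-q},$$

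in agreement with the nonlinear coefficient of Ref. [4]. Below, $\langle\cdot\rangle$ denotes the normalized average with weights $\mu_q$.

For $m\ge1$, $N\ge3$ and $\mathbf j=(3,0)$, define

$$P_+=(N+1)(N+2)(N+3),\qquad P_-=N(N-1)(N-2),$$

$$\xi=N-2q,\qquad\ell_+=2(N-q)+2,\qquad\ell_-=2(N-q)-1 .$$

Inserting the even parts of $(1+x)^3$ and $(1+x)^6$ in Eq. (14), we find

$$P_+a=\langle(\ell_+-\ell_+^{-1})(N+1-4q)^2\rangle,\qquad P_-b=\langle(\ell_--\ell_-^{-1})(N-2-4q)^2\rangle,$$

$$X:=\sqrt{P_+P_-}\,c=\langle R(\xi)\rangle,\qquad R(\xi)=\xi(4\xi^2-3N^2-3N+2).\tag{15}$$

## Appendix B

With $\Delta=c^2-(a-1)(b-1)$, condition (10) reads $(a-b)^2<2\Delta$.

**Modes with $m=0$.** Take $\mathbf j=(1,-1)$. The two partners have the same radial profile, so $a=b=2|c|$. Equation (14) gives

$$|c|=\frac{\langle(p-2q)^2\rangle}{p(p+1)}<1 .$$

The weights increase with $|p-2q|$, so the numerator is at least the uniform average $p(p+2)/3$. Hence $1/3<|c|<1$, which is Eq. (10).

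**Modes with $p=0,1$.** Equation (15) gives

$$b-a=\frac{3U}{2ZL},\qquad\Delta=\frac{9G}{2Z^2L},$$

with the polynomials listed below. We need $U^2<4GL$.

For $p=0$ we have $Z=1$, $L=(2N-1)P_+$, and

$$U=(N+1)(4N^2-10N-31),\qquad G=4N^2-7N-7 .$$

If $N\ge4$, then $|U|\le(N+1)G$ and $(N+1)^2G<4L$, as required.

For $p=1$ we have $Z=3N-1$, $L=(2N-3)P_+$, and

$$U=12N^4-138N^3+207N^2+937N+660,$$

$$G=3N(12N^3-141N^2+422N-81).$$

If $N\ge8$, then $|U|\le\min(G/2,\,12N^4)$ and $L>2N^4$. Thus $U^2<3GL$.

**Large indices.** Let $m\ge1$ and $\mathbf j=(3,0)$. Expanding Eq. (15) gives

$$A:=P_+(a-1)-X=\langle12\xi^2-6N(N+1)-3(N-1)\xi-9(N+1)^2/\ell_+\rangle,$$

$$B:=P_-(b-1)-X=\langle-12\xi^2+6N(N+1)+3(N+2)\xi-9N^2/\ell_-\rangle .$$

Consequently,

$$P_+P_-\Delta=X\Omega-AB,\qquad\Omega=9\left\langle\frac{(N+1)^2}{\ell_+}+\frac{N^2}{\ell_-}-\xi\right\rangle>0.\tag{16}$$

Uniformly in $p$, we have $A,B=O(N^2)$, $X=O(N^3)$ and $a-b=O(1/N)$.

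Suppose that Eq. (10) fails along a sequence with $N\to\infty$. After passing to a subsequence, there are two cases.

*Case 1: $\langle q\rangle/N\to0$.* Then $A/N^2\to3$, $B/N^2\to-3$ and $X/N^3\to1$. Hence $N(a-b)\to-3$, while Eq. (16) gives $\liminf N^2\Delta\ge9$. So Eq. (10) holds eventually, a contradiction.

*Case 2: $\langle q\rangle/N$ is bounded away from zero.* Then $p\asymp N$. From $\alpha_n\asymp(n+1)^{-1/2}$ we get

$$\sum\mu_q\asymp\frac{\ln N}N,\qquad\sum q\mu_q\lesssim1+\ln\frac Nm .$$

It follows that $m\le N^{1-\gamma}$ eventually, for some $\gamma>0$. The terms with $0\le p-q\le m$ give $\langle1/\ell_+\rangle\gtrsim1/(m\ln N)$, and thus $\Omega\gtrsim N^{1+\gamma}/\ln N$.

Next, $X=\langle R(p-2q)\rangle+O(mN^2)$. Since $R$ is odd, we pair $q$ with $p-q$, using

$$\mu_q-\mu_{p-q}=\alpha_q^2\alpha_{p-q}^2(r_{p-q}-r_q),\qquad r_n=\alpha_{n+m}/\alpha_n .$$

The ratio $r_n$ increases with $n$, and satisfies $r_0\le1/2$ and $1-m/(2n+2)\le r_n<1$.

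For large $N$, the pairs with $q\le p/20$ contribute nonnegatively, and the pair $q=0$ alone contributes $\gtrsim N^3/\ln N$. The remaining pairs have $r_{p-q}-r_q=O(m/N)$ and contribute $O(mN^2)$. Hence $X\gtrsim N^3/\ln N$.

Equation (16) now gives $N^2\Delta\to\infty$, while $N(a-b)$ stays bounded. This is again a contradiction, and it proves the existence of $N_*$.
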